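\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\lip}{\mathrm{Lip}^1}
\newcommand{\aff}{\mathrm{Aff}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Exact distances between unitary orbits in $\cs$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

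\begin{abstract}
Classification theory decides when two normal elements of a well-behaved $\cs$-algebra have the same closed unitary orbit. We use it to determine exactly how far apart the orbits are. In every unital purely infinite simple $\cs$-algebra we compute the distance for all pairs of normal elements. In particular, Davidson's 1984 lower bound in the Calkin algebra is always an equality. In simple $\cs$-algebras of tracial rank zero, for arbitrary connected spectra and arbitrary $K_1$-classes, the distance is the maximum of the same $K$-theoretic quantity and a matricial transport cost between spectral measures. For convex spectra, this cost alone gives the distance in every finite simple separable unital nuclear $\Z$-stable $\cs$-algebra. All three formulae hold for commuting self-adjoint tuples of any length.
\end{abstract}

\maketitle

\section{Introduction}

A theorem going back to Weyl \cite{We} says that the distance $d_U(x,y)$ between the unitary orbits of two self-adjoint matrices is the optimal matching distance $\delta(x,y)$ between their eigenvalues. The same holds for unitary matrices \cite{BD}. For normal matrices the two distances agree up to a universal factor \cite{BDK}, but Holbrook showed that they can differ \cite{Ho}. In infinite dimensions a second phenomenon appears. By the Brown--Douglas--Fillmore theorem \cite{BDF}, normal elements of the Calkin algebra are classified by spectrum and Fredholm index, so a formula for the distance must also charge for a change of index. Davidson \cite{Dv} found that for normal elements $x,y$ with spectra $X,Y$,
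\begin{equation}\label{davidson}
d_U(x,y)\ge\max\Big\{d_H(X,Y),\ \sup_\lambda\big(d(\lambda,X)+d(\lambda,Y)\big)\Big\}.
\end{equation}
Here $d_H$ is the Hausdorff distance, and $\lambda$ runs over the points outside $X\cup Y$ at which $\lambda-x$ and $\lambda-y$ have different indices.

The Elliott classification programme has extended the Brown--Douglas--Fillmore theorem to large classes of simple $\cs$-algebras \cite{Da,Li07,CGSTW}. It tells us when $d_U(x,y)$ is zero. Less has been known about its value. Davidson, and later Skoufranis \cite{Sk} for purely infinite simple algebras, gave upper bounds that meet \eqref{davidson} in special cases. For finite algebras of real rank zero, Hu and Lin \cite{HL} proved upper and lower bounds involving both traces and indices, which in general do not meet. Jacelon, Strung and Toms \cite{JST} extended Weyl's formula to self-adjoint elements with connected spectra in simple $\Z$-stable algebras. Jacelon, Strung and Vignati \cite{JSV} brought optimal transport to the problem and asked for which normal elements the distance can be computed exactly from traces. They treat a common spectrum, trivial $K_1$-classes and finitely many extremal traces. An analogue for the tracial $2$-norm is given in \cite{Ja}.

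In this paper we obtain exact formulae that allow different spectra, arbitrary index data and arbitrary trace simplices. Let $\rho(x,y)$ be the infimum of those $r\ge d_H(X,Y)$ for which $x$ and $y$ have the same $K$-theory when both are regarded as having spectrum in
\[
W_r=\{\lambda\mid d(\lambda,X)+d(\lambda,Y)\le r\}.
\]
We prove that
\[
d_U(x,y)=\rho(x,y)
\]
for \emph{all} normal elements of \emph{every} unital purely infinite simple $\cs$-algebra (Theorem~\ref{main1}). In particular, \eqref{davidson} is always an equality in the Calkin algebra. For simple algebras of tracial rank zero and connected spectra, we prove that
\[
d_U(x,y)=\max\{\rho(x,y),\Delta(x,y)\}
\]
(Theorem~\ref{main2}). Here $\Delta$ is the cost of transporting one spectral measure to the other through pairs of normal matrices, and it depends only on the measures. Every classifiable $\cs$-algebra of real rank zero is covered by one of these two theorems. For convex spectra we can drop real rank zero: $d_U=\Delta$ in every finite simple separable unital nuclear $\Z$-stable $\cs$-algebra (Theorem~\ref{main3}). The proofs are not confined to the plane, and we give them for commuting self-adjoint $n$-tuples.

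The cost $\Delta$ is defined by a limit over matrices, and we have no closed form for it. It cannot be replaced by $\delta$, because Holbrook's phenomenon persists for elements of the CAR algebra whose spectrum is a disc. This corrects a statement in \cite{JSV} (see Remark~\ref{correction}). If one asks for a unitary that works for all $1$-Lipschitz functions of $x$ and $y$ at once, then the answer in Theorem~\ref{main2} becomes the fully explicit $\max\{\rho,\delta\}$.

Our main tool is a normal element $z$ with spectrum $W_r$. Enlarging the spectrum to remove an index obstruction is a familiar device (compare \cite{Dv,HL}), but the triangle inequality then produces a sum of two suprema, where \eqref{davidson} has the supremum of a sum. We use classification to arrange that $z$ commutes, up to a small error, with conjugates of both $x$ and $y$, and that these are nearest-point projections of $z$ onto $X$ and $Y$. The two distances can then be added as operators before a norm is taken. In finite algebras this construction fits into a corner of small trace, and the rest of the algebra carries the measures. The strategy of building a model and then conjugating it into place is that of \cite{JST,JSV}.

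In \S\ref{measures} we introduce the transport cost $\Delta$. In \S\ref{distances} we define $\rho$ and prove the two inequalities that hold in every unital $\cs$-algebra. In \S\ref{classification} we combine these with classification to obtain the formulae.

\section{Transporting measures through matrices}\label{measures}

Fix $n\ge1$. Let $N$ be the least even integer with $N\ge n$, and fix anticommuting self-adjoint unitaries $\gamma_1,\dots,\gamma_N\in M_{2^{N/2}}$. For an $n$-tuple $a$ of self-adjoint elements of a unital $\cs$-algebra $A$, put
\[
\gamma(a)=\sum_{j=1}^na_j\otimes\gamma_j,\qquad\|a\|=\|\gamma(a)\|.
\]
This is the Clifford norm used in the perturbation theory of joint spectra \cite{Pr}. For $n=1$ it is the usual norm, and for $n=2$ it is $\|a_1+ia_2\|$. Points of $\rr^n$ are regarded as scalar tuples.

A \emph{normal tuple} is an $n$-tuple $x$ of commuting self-adjoint elements, so for $n=2$ it is simply a normal element. Its joint spectrum is a compact subset of $\rr^n$, and we write $f(x)$ for the functional calculus. With $|x|=(\sum_jx_j^2)^{1/2}$, we have
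\begin{equation}\label{clifford}
\gamma(x)^2=|x|^2\otimes1,\qquad\text{hence}\qquad\pm\gamma(x)\le|x|\otimes1.
\end{equation}
We write $\mu_{\tau,x}$ for the spectral measure of $x$ under a tracial state $\tau$, and $\mu_x$ if the trace is unique. For $S\subseteq\rr^n$ we write $d_S=d(\cdot,S)$.

Let $\lip$ be the set of $1$-Lipschitz maps $\rr^n\to\rr^n$. A second metric on normal tuples is
\[
L(x,y)=\sup_{f\in\lip}\|f(x)-f(y)\|.
\]
It dominates $\|x-y\|$, and also $\|g(x)-g(y)\|$ for every $1$-Lipschitz $g\colon\rr^n\to\rr$. Neither metric increases under $^*$-homomorphisms, and on a direct sum each is the maximum over the summands.

The \emph{optimal matching distance} $\delta(\mu,\nu)$ between compactly supported probability measures on $\rr^n$ is the least $r$ for which they have a coupling supported in $\{(s,t)\mid|s-t|\le r\}$. By Strassen's theorem \cite{St}, $\delta(\mu,\nu)\le r$ if and only if
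\begin{equation}\label{hall}
\mu(S)\le\nu(\{d_S\le r\})\quad\text{for every closed }S\subseteq\rr^n.
\end{equation}

\begin{lemma}\label{basic}
Let $x,y$ be normal tuples in $A$ with spectra $X,Y$. Then
\begin{enumerate}
\item $d_H(X,Y)\le\|x-y\|$, and
\item $\delta(\mu_{\tau,x},\mu_{\tau,y})\le L(x,y)$ for every tracial state $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $s\in X$, then \eqref{clifford} shows that $\gamma(s-x)$ is not invertible and that $|\gamma(s-y)|\ge d_Y(s)$. So $d_Y(s)\le\|x-y\|$. The same holds with the roles exchanged.

(ii) Let $r=L(x,y)$ and let $S$ be closed and nonempty. In $\pi_\tau(A)''$, consider the spectral projection of $x$ for $S$ and that of $y$ for $\{d_S>r\}$. A unit vector $\xi$ in both ranges would give $\langle(d_S(y)-d_S(x))\xi,\xi\rangle>r$, which is impossible. The traces of the two projections therefore sum to at most $1$, and this is \eqref{hall}.
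\end{proof}

\begin{definition}\label{cost}
Let $X,Y\subseteq\rr^n$ be compact. A \emph{matrix pair over $(X,Y)$} is a pair $(a,b)$ of normal tuples in some $M_k$ with spectra contained in $X$ and $Y$ respectively. Let $\T_r(X,Y)$ be the weak-$^*$ closure of
\[
\{(\mu_a,\mu_b)\mid(a,b)\text{ is a matrix pair over }(X,Y),\ \|a-b\|\le r\}.
\]
The \emph{matricial transport cost} between probability measures $\mu,\nu$ with supports $X,Y$ is
\[
\Delta(\mu,\nu)=\inf\{r\mid(\mu,\nu)\in\T_r(X,Y)\}.
\]
\end{definition}

Taking direct sums shows that $\T_r(X,Y)$ is convex.

\begin{proposition}\label{compare}
Let $\mu,\nu$ be probability measures with compact supports $X,Y$.
\begin{enumerate}
\item If $r\ge\delta(\mu,\nu)$, then $(\mu,\nu)$ is a limit of pairs $(\mu_a,\mu_b)$, where $(a,b)$ is a matrix pair over $(X,Y)$ with $L(a,b)\le r$.
\item $d_H(X,Y)\le\Delta(\mu,\nu)\le\delta(\mu,\nu)$.
\item If $n=2$, then $\delta(\mu,\nu)\le2.91\,\Delta(\mu,\nu)$. If moreover $X\cup Y$ lies in a line or a circle, then $\Delta(\mu,\nu)=\delta(\mu,\nu)$.
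\item For $n=2$ it can happen that $X=Y$ is a disc and $\Delta(\mu,\nu)<\delta(\mu,\nu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) A coupling supported in $\{(s,t)\in X\times Y\mid|s-t|\le r\}$ is a limit of uniform measures on finite lists $(s_i,t_i)$ of points of that set. Take $a=\mathrm{diag}(s_i)$ and $b=\mathrm{diag}(t_i)$.

(ii) The second inequality follows from (i). If $(\mu,\nu)\in\T_r(X,Y)$, then every point of $X$ is a limit of joint eigenvalues of the approximating tuples $a$, and these lie within $r$ of $Y$ by Lemma~\ref{basic}. By symmetry, $d_H(X,Y)\le r$.

(iii) The corresponding upper bounds for $\delta(\mu_a,\mu_b)$ in terms of $\|a-b\|$ are proved in \cite{BDK,We,BD}. They pass to the limit by weak-$^*$ compactness of the set of couplings.

(iv) By \cite{Ho} there are normal $a,b\in M_3$ and a number $r$ with $\|a-b\|<r<\delta(\mu_a,\mu_b)$. So $\mu_a(S)\ge\mu_b(\{d_S\le r\})+\frac13$ for some closed $S$. Let $m$ be normalised area measure on a closed disc containing both spectra, and put $\mu=\frac45\mu_a+\frac15m$ and $\nu=\frac45\mu_b+\frac15m$. By (i) and convexity, $\Delta(\mu,\nu)\le\|a-b\|$. On the other hand, $\mu(S)-\nu(\{d_S\le r\})\ge\frac4{15}-\frac15>0$, so $\delta(\mu,\nu)>r$.
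\end{proof}

Call compact sets $X,Y$ \emph{jointly star-shaped} if they are star-shaped about points $s_0\in X$ and $t_0\in Y$ with $|s_0-t_0|\le d_H(X,Y)$. Any two nonempty compact convex sets qualify. For such spectra, transport through the hyperfinite $\mathrm{II}_1$ factor $\mathcal R$ is no cheaper than transport through matrices. The argument is a form of the one showing that amenable traces on cones are quasidiagonal \cite{BCW}.

\begin{proposition}\label{star}
Let $x,y$ be normal tuples in $\mathcal R$ whose spectra $X,Y$ are jointly star-shaped. Then $\Delta(\mu_x,\mu_y)\le\|x-y\|$.
\end{proposition}

\begin{proof}
Let $\|x-y\|<r'<r$. By Lemma~\ref{basic}, $|s_0-t_0|<r'$. We show that $(\mu_x,\mu_y)\in\T_r(X,Y)$. This set is closed, so by Borel functional calculus we may replace $x,y$ by tuples $\sum_is_ip_i$ and $\sum_jt_jq_j$ at distance less than $r'$, where $s_i\in X$, $t_j\in Y$, and $(p_i)$, $(q_j)$ are finite partitions of $1$ into projections.

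Let $Q$ be the CAR algebra and $Q_\omega$ its norm ultrapower. The natural map $Q_\omega\to\mathcal R^\omega$ is surjective, and its kernel $J$ is a $\sigma$-ideal \cite[Theorem 3.3 and Proposition 4.6]{KR}. That is, for every separable $\cs$-subalgebra $C\subseteq Q_\omega$, some positive contraction $e\in J$ commutes with $C$ and acts as a unit on $C\cap J$. Finite families of pairwise orthogonal positive contractions lift through surjective $^*$-homomorphisms \cite{Lo}. Choose such lifts $(\tilde p_i)$ and $(\tilde q_j)$ in $Q_\omega$, and take $e$ for the unital $\cs$-algebra $C$ that they generate. Put
\[
\tilde x=s_0+\sum_i(s_i-s_0)\tilde p_i,\qquad\tilde y=t_0+\sum_j(t_j-t_0)\tilde q_j.
\]
Then $h=(|\gamma(\tilde x-\tilde y)|-r')_+$ is a matrix over $C\cap J$, so $(1-e)h=0$. The tuples
\begin{equation}\label{shrink}
a=s_0+\sum_i(s_i-s_0)(1-e)\tilde p_i,\qquad b=t_0+\sum_j(t_j-t_0)(1-e)\tilde q_j
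\end{equation}
lift $x$ and $y$. Since $a-b=(1-e)(\tilde x-\tilde y)+e(s_0-t_0)$,
\[
\pm\gamma(a-b)\le(1-e)(r'+h)+r'e=r'.
\]

Choose unital matrix subalgebras $M_{k_l}\subseteq Q$ so large that the elements $(1-e)\tilde p_i$ and $(1-e)\tilde q_j$ lie in the image of $\prod_lM_{k_l}$. Lift each of these two families to pairwise orthogonal positive contractions in the product, and substitute the lifts into \eqref{shrink}. This gives normal tuples $a_l,b_l$ in $M_{k_l}$ whose spectra lie in $\bigcup_i[s_0,s_i]\subseteq X$ and $\bigcup_j[t_0,t_j]\subseteq Y$. Along $\omega$ we have $\lim\|a_l-b_l\|\le r'<r$ and $(\mu_{a_l},\mu_{b_l})\to(\mu_x,\mu_y)$.
\end{proof}

\section{Distances and index obstructions}\label{distances}

In this section $A$ is any unital $\cs$-algebra, with unitary group $\mathcal U(A)$ and tracial state space $T(A)$. If $W$ is a compact set containing the spectrum of a normal tuple $x$, we write $[x]_W\in KL(C(W),A)$ for the class of $f\mapsto f(x)$. Recall that $KL(C(W),A)$ is the quotient of $KK(C(W),A)$ that records the induced maps on $K$-theory with coefficients.

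\begin{definition}\label{metrics}
Let $x,y$ be normal tuples in $A$ with spectra $X,Y$. The \emph{unitary distance} and its \emph{Lipschitz version} are the pseudometrics
\[
d_U(x,y)=\inf_{u\in\mathcal U(A)}\|uxu^*-y\|,\qquad d_L(x,y)=\inf_{u\in\mathcal U(A)}L(uxu^*,y).
\]
If $T(A)\neq\emptyset$, put
\[
\Delta(x,y)=\sup_{\tau\in T(A)}\Delta(\mu_{\tau,x},\mu_{\tau,y}),\qquad
\delta(x,y)=\sup_{\tau\in T(A)}\delta(\mu_{\tau,x},\mu_{\tau,y}).
\]
The compact set $W_r=\{\lambda\in\rr^n\mid d_X(\lambda)+d_Y(\lambda)\le r\}$ contains $X\cup Y$ exactly when $r\ge d_H(X,Y)$. The \emph{index distance} is
\[
\rho(x,y)=\inf\{r\ge d_H(X,Y)\mid[x]_{W_r}=[y]_{W_r}\}.
\]
\end{definition}

All five quantities depend only on the two unitary orbits, and $d_U\le d_L$. By functoriality, $[x]_{W_r}=[y]_{W_r}$ for every $r>\rho(x,y)$.

\begin{remark}\label{planar}
For normal elements, $\rho$ is elementary. If $W\subseteq\cc$ is compact, then $K_0(C(W))$ and $K_1(C(W))$ are free abelian groups. They are generated respectively by the characteristic functions of clopen sets and by the functions $\lambda-z$ with $\lambda\notin W$ \cite[\S7.5]{HR}. By the universal coefficient theorem, $[x]_{W_r}=[y]_{W_r}$ if and only if
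\begin{enumerate}
\item $[\chi_V(x)]=[\chi_V(y)]$ in $K_0(A)$ for every clopen $V\subseteq W_r$, and
\item $[\lambda-x]=[\lambda-y]$ in $K_1(A)$ for every $\lambda\notin W_r$.
\end{enumerate}
Condition (i) is automatic if $K_0(A)=0$. By Lemma~\ref{nearest} below, it is also automatic if $X$ is connected. In these cases $\rho(x,y)$ is the right-hand side of \eqref{davidson}, with indices taken in $K_1(A)$.
\end{remark}

We first show that $\rho$ is a lower bound in every dimension. This rests on the easy half of Kasparov's Poincar\'e duality \cite{Ka}, which we prove in the form we need.

\begin{lemma}\label{duality}
Let $n$ be even, and let $U\subseteq\rr^n$ be a bounded open set containing the spectra of normal tuples $x$ and $y$. Suppose that $x$ and $y$ are joined by a path of self-adjoint tuples $a$ such that $\gamma(\lambda-a)$ is invertible for every $\lambda\in\partial U$. Then $[x]_{\overline U}=[y]_{\overline U}$.
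\end{lemma}

\begin{proof}
Since $n$ is even, in a suitable basis we have
\[
\gamma(a)=\begin{pmatrix}0&\sigma(a)^*\\ \sigma(a)&0\end{pmatrix},\qquad\sigma(a)=\sum_ja_j\otimes\sigma_j.
\]
For $a$ on the path, the function $\lambda\mapsto\sigma(\lambda-a)$ defines a class in $K_1(C(\partial U)\otimes A)$. Let $\ind(a)\in K_0(C_0(U)\otimes A)$ be its image under the index map. By homotopy invariance, $\ind(x)=\ind(y)$. It suffices to recover $[x]_{\overline U}$ from $\ind(x)$ by a rule that does not depend on $x$.

Let $X$ be the spectrum of $x$, and let $O$ be an open ball about $0$ with $X+O\subseteq U$. The index $\beta\in K_0(C_0(O))\cong K_0(C_0(\rr^n))$ of $\sigma|_{\partial O}$ is the Bott generator \cite{ABS}. Its image in the latter group does not depend on $O$. Fix $\alpha\in KK(C_0(\rr^n),\cc)$ with $\alpha\circ\beta=1$. Define
\[
\psi\colon C_0(O)\to C_0(U)\otimes A,\qquad\psi(g)(\lambda)=g(\lambda-x).
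\]
Using the radial retraction $\rr^n\to\overline O$, we can extend $\psi$ to a unital $^*$-homomorphism $C(\overline O)\to C(\overline U)\otimes A$. The induced map on quotients sends $\sigma|_{\partial O}$ to a positive multiple of $\lambda\mapsto|\lambda-x|^{-1}\sigma(\lambda-x)$. By naturality of the index map, $\ind(x)=\psi_*\beta$.

Let $m\colon C(\overline U)\otimes C_0(U)\to C_0(\rr^n)$ be multiplication, and define
\begin{gather*}
\Theta\colon K_0(C_0(U)\otimes A)\to KK(C(\overline U),A),\\
\Theta(\xi)=(\alpha\otimes1_A)\circ(m\otimes1_A)\circ(1_{C(\overline U)}\otimes\xi).
\end{gather*}
Then $\Theta(\ind(x))=(\alpha\otimes1_A)\circ h\circ(1\otimes\beta)$, where
\[
h\colon C(\overline U)\otimes C_0(O)\to C_0(\rr^n)\otimes A,\qquad h(f\otimes g)(\lambda)=f(\lambda)g(\lambda-x).
\]
Let $c$ decrease from $1$ to $0$, first in $f(x+c(\lambda-x))g(\lambda-x)$ and then in $f(x)g(\lambda-cx)$. The first expression makes sense because $g$ vanishes off $O$ and $X+O\subseteq U$. This is a homotopy of $^*$-homomorphisms from $h$ to $f\otimes g\mapsto g\otimes f(x)$. Since $\alpha\circ\beta=1$, it follows that $\Theta(\ind(x))$ is the class of $f\mapsto f(x)$. The same argument applies to $y$.
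\end{proof}

\begin{proposition}\label{lower}
For all normal tuples $x,y$ in $A$, we have $\rho(x,y)\le d_U(x,y)$.
\end{proposition}

\begin{proof}
It suffices to show that $\rho(x,y)\le r$, where $r=\|x-y\|$. By Lemma~\ref{basic}, $d_H(X,Y)\le r$. Suppose first that $n$ is even. Let $r'>r$, let $U=\{d_X+d_Y<r'\}$, and put $a_c=(1-c)x+cy$ for $c\in[0,1]$. If $\lambda\in\partial U$, then
\[
d_X(\lambda)>cr=\|a_c-x\|\qquad\text{or}\qquad d_Y(\lambda)>(1-c)r=\|a_c-y\|.
\]
In either case $\gamma(\lambda-a_c)$ is invertible, by \eqref{clifford}. Since $\overline U\subseteq W_{r'}$, Lemma~\ref{duality} gives $[x]_{W_{r'}}=[y]_{W_{r'}}$.

If $n$ is odd, append a zero coordinate to $x$ and $y$. This does not change $\|x-y\|$. The orthogonal projection $\rr^{n+1}\to\rr^n$ fixes $X\cup Y$ and maps the set $W_{r'}$ formed in $\rr^{n+1}$ into the one formed in $\rr^n$. So the equality of classes descends.
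\end{proof}

We turn to the upper bound. Fix compact sets $X,Y$ and $r\ge d_H(X,Y)$, and write $W=W_r$. Nearest-point projection from $W$ to $X$ is usually multivalued, so we work with its graph:
\begin{align*}
\widetilde X&=\{(\lambda,s)\in W\times X\mid|\lambda-s|=d_X(\lambda)\},\\
\widetilde Y&=\{(\lambda,t)\in W\times Y\mid|\lambda-t|=d_Y(\lambda)\}.
\end{align*}
The set $\widetilde X$ is compact, contains the diagonal $\{(s,s)\mid s\in X\}$, and projects onto both $W$ and $X$. The same holds for $\widetilde Y$, with $Y$ in place of $X$.

\begin{lemma}\label{nearest}
\begin{enumerate}
\item If $X$ is connected, then so are $\widetilde X$ and $W$.
\item There are fully supported probability measures on $\widetilde X$ and $\widetilde Y$ with the same image on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(\lambda,s)\in\widetilde X$, and let $\lambda'$ lie on the segment from $\lambda$ to $s$. Then
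\[
d_X(\lambda')=|\lambda'-s|=d_X(\lambda)-|\lambda-\lambda'|,\qquad d_Y(\lambda')\le d_Y(\lambda)+|\lambda-\lambda'|.
\]
Hence $(\lambda',s)\in\widetilde X$. So every point of $\widetilde X$ is joined by a path to the diagonal, which is connected. The set $W$ is a continuous image of $\widetilde X$.

(ii) The compact set $\{(\lambda,s,t)\mid(\lambda,s)\in\widetilde X,\ (\lambda,t)\in\widetilde Y\}$ projects onto $\widetilde X$ and onto $\widetilde Y$. Push forward any fully supported probability measure on it.
\end{proof}

The next inequality is the reason that our formulae are exact.

\begin{proposition}\label{key}
Let $(z,x)$ and $(z',y)$ be two $2n$-tuples in $A$, each consisting of commuting self-adjoint elements, with joint spectra in $\widetilde X$ and $\widetilde Y$ respectively. Then
\[
d_L(x,y)\le r+2d_L(z,z').
\]
\end{proposition}

\begin{proof}
Let $f\in\lip$. The tuple $f(x)-f(z)$ is normal, and $|f(x)-f(z)|\le|x-z|=d_X(z)$. Similarly $|f(z')-f(y)|\le d_Y(z')$. Also $d_Y(z')\le d_Y(z)+L(z,z')$, because $d_Y$ is $1$-Lipschitz. By \eqref{clifford},
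\begin{align*}
\pm\gamma(f(x)-f(y))&\le d_X(z)\otimes1+L(z,z')+d_Y(z')\otimes1\\
&\le(d_X+d_Y)(z)\otimes1+2L(z,z')\\
&\le r+2L(z,z'),
\end{align*}
since the spectrum of $z$ lies in $W_r$. Thus $L(x,y)\le r+2L(z,z')$. Now replace $(z,x)$ by $(uzu^*,uxu^*)$ and take the infimum over $u\in\mathcal U(A)$.
\end{proof}

\section{From classification to exact distances}\label{classification}

We now use classification to produce the tuples required by Proposition~\ref{key} and to combine them with matrix pairs.

\begin{definition}
Let $\mathcal C_\infty$ be the class of unital purely infinite simple $\cs$-algebras. Let $\mathcal C_0$ be the class of infinite-dimensional simple separable unital $\cs$-algebras of tracial rank zero. Let $\mathcal C_\Z$ be the class of simple separable unital nuclear $\Z$-stable $\cs$-algebras $A$ with $T(A)\ne\emptyset$.
\end{definition}

We use the following standard properties of $A\in\mathcal C_0$ (see \cite[\S3]{Li07} and \cite[\S6.9]{Bl}). There are finite-dimensional subalgebras $F_l\subseteq A$, with units $P_l$, such that
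\begin{equation}\label{taf}
\|[P_l,a]\|\to0,\qquad d(P_laP_l,F_l)\to0,\qquad\tau(P_l)\to1
\end{equation}
for all $a\in A$ and $\tau\in T(A)$. The algebra $A$ has real rank zero and stable rank one. An element of $K_0(A)$ that is strictly positive on every trace is positive, and $K_0(A)$ has dense image in $\aff(T(A))$. Nonzero corners of matrix algebras over $A$ are again in $\mathcal C_0$, and we identify their $KL$-groups with those of $A$.

The next two propositions collect what we need from the literature.

\begin{proposition}\label{existence}
\begin{enumerate}
\item Let $A\in\mathcal C_0$, let $Z$ be a compact connected metric space, and let $\mu$ be a fully supported probability measure on $Z$. Let $\kappa\in KL(C(Z),A)$ satisfy $\kappa([1])=[1]$ and $\tau_*(\kappa(g))=\mathrm{rank}(g)$ for all $g\in K_0(C(Z))$ and $\tau\in T(A)$. Then some unital $^*$-monomorphism $C(Z)\to A$ has class $\kappa$ and pulls every tracial state back to $\mu$.
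\item Let $A\in\mathcal C_\Z$, and let $D$ be a separable unital type $\mathrm I$ $\cs$-algebra with $K_0(D)=\mathbb Z[1]$ and $K_1(D)=0$. Then every continuous affine map from $T(A)$ to the faithful tracial states of $D$ is induced by a unital $^*$-homomorphism $D\to A$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), the rank condition makes $\kappa$ strictly positive and compatible with $\mu$, so the main theorem of \cite{Li09} applies. Part (ii) is a case of \cite[Corollary C]{CGSTW}.
\end{proof}

By a \emph{test function} we mean a continuous function $\rr^n\to[0,1]$.

\begin{proposition}\label{uniqueness}
Let $x$ be a normal tuple in $A$ with spectrum $X$, and let $\varepsilon>0$.
\begin{enumerate}
\item If $A\in\mathcal C_\infty$, then $d_L(x,x')=0$ for every normal tuple $x'$ with spectrum $X$ and $[x']_X=[x]_X$.
\item If $A\in\mathcal C_0$, then there are a finite set $G$ of test functions and $\eta>0$ such that $d_L(x,x')<\varepsilon$ whenever $x'$ has spectrum $X$, $[x']_X=[x]_X$ and
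\begin{equation}\label{close}
|\tau(g(x'))-\tau(g(x))|<\eta\qquad(g\in G,\ \tau\in T(A)).
\end{equation}
\item If $A\in\mathcal C_\Z$ and $X$ is contractible, then there are $G$ and $\eta$ such that $d_L(x,x')<\varepsilon$ whenever $x'$ has spectrum contained in $X$ and satisfies \eqref{close}.
\end{enumerate}
\end{proposition}

\begin{proof}
By the Arzel\`a--Ascoli theorem, the restrictions to $X$ of the maps in $\lip$ form a compact set modulo constants. So it is enough to conjugate one functional calculus close to the other on a given finite subset of $C(X)$. Then (i) is \cite[Theorem 1.7]{Da} and (ii) is \cite[Theorem 3.3]{Li07}.

If (iii) fails, there are normal tuples $x_l$ with spectra in $X$ such that $d_L(x,x_l)\ge\varepsilon$ and $\tau(g(x_l))\to\tau(g(x))$, uniformly in $\tau$, for every $g\in C(X)$. The sequence $(x_l)$ and the constant sequence $x$ define unital $^*$-homomorphisms from $C(X)$ to $A_\infty=\ell^\infty(A)/c_0(A)$. They agree on traces, since $T(A_\infty)$ is the closed convex hull of the limit traces \cite{Oz,NR}. They are full by strict comparison, since $\inf_\tau\tau(g(x))>0$ for nonzero positive $g\in C(X)$. By \cite[Theorem 1.1]{CGSTW}, full unital $^*$-homomorphisms $C(X)\to A_\infty$ with the same total invariant are unitarily equivalent. As $X$ is contractible, this invariant is determined by traces. So $d_L(x,x_l)\to0$, a contradiction.
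\end{proof}

Let $Z$ be a compact connected metric space and let $p$ be a projection over $A$. The maps $f\mapsto f(\zeta)p$, for $\zeta\in Z$, all have the same class in $KL(C(Z),A)$. Indeed, $Z$ is an inverse limit of connected polyhedra, and $K$-theory with coefficients is continuous. Call this class $[\ev\cdot p]$. The \emph{reduced class} of a $^*$-homomorphism $\varphi\colon C(Z)\to M_k(A)$ is
\[
\langle\varphi\rangle=[\varphi]-[\ev\cdot\varphi(1)].
\]
It is natural in $Z$, additive over orthogonal sums, and zero if $\varphi$ has finite-dimensional range. It sends $[1]$ to $0$, and it sends all of $K_0(C(Z))$ into the common kernel of the traces. For a normal tuple $x$ with connected spectrum $X$, we write $\langle x\rangle\in KL(C(X),A)$ for the reduced class of its functional calculus. The spectrum of a tuple in a corner is always computed in that corner.

Our first step is to realise the index distance inside any corner, however small.

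\begin{proposition}\label{corner}
Let $A\in\mathcal C_0$, let $x,y$ be normal tuples in $A$ with connected spectra $X,Y$, and let $r>\rho(x,y)$. Let $e\in A$ be a nonzero projection and let $k\in\{1,-1\}$. Then there are normal tuples $x_0,y_0$ in $eAe$ with spectra $X,Y$ such that
\[
\langle x_0\rangle=k\langle x\rangle,\qquad\langle y_0\rangle=k\langle y\rangle,\qquad L(x_0,y_0)<r.
\]
\end{proposition}

\begin{proof}
Choose $r'$ with $\rho(x,y)<r'<r$, and form $W=W_{r'}$, $\widetilde X$ and $\widetilde Y$. These are connected by Lemma~\ref{nearest}. Let $\varphi\colon C(\widetilde X)\to A$ be the map $f\mapsto f(x,x)$. The class
\[
k\langle\varphi\rangle+[\ev\cdot e]\in KL(C(\widetilde X),eAe)
\]
satisfies the hypotheses of Proposition~\ref{existence}(i). Realise it by a unital $^*$-monomorphism, using the measure on $\widetilde X$ from Lemma~\ref{nearest}(ii). Let $(z,x_0)$ be the image of the coordinate functions. Construct $(z',y_0)$ from $y$ and $\widetilde Y$ in the same way.

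The tuples $x_0$ and $y_0$ have the required spectra and reduced classes. The tuples $z$ and $z'$ both have spectrum $W$, and they have the same spectral measure under every tracial state of $eAe$. Moreover,
\[
[z]_W=k\big([x]_W-[\ev\cdot1]\big)+[\ev\cdot e]=k\big([y]_W-[\ev\cdot1]\big)+[\ev\cdot e]=[z']_W.
\]
By Proposition~\ref{uniqueness}(ii), $d_L(z,z')=0$ in $eAe$. Proposition~\ref{key} now gives $d_L(x_0,y_0)\le r'$ in $eAe$. Replace $x_0$ by a suitable conjugate.
\end{proof}

Next we deal with all traces at once. Say that a set $\mathcal S$ of matrix pairs over $(X,Y)$ \emph{approximates} $(x,y)$ if, for every $\tau\in T(A)$, the pair $(\mu_{\tau,x},\mu_{\tau,y})$ lies in the weak-$^*$ closure of $\{(\mu_a,\mu_b)\mid(a,b)\in\mathcal S\}$.

\begin{lemma}\label{simplex}
Let $A$ be separable and unital with $T(A)\ne\emptyset$, and let $\mathcal S$ approximate $(x,y)$. Let $G$ be a finite set of test functions and let $\eta>0$. Then there are a finite direct sum $(a,b)$ of members of $\mathcal S$, lying in $F=\bigoplus_{i=1}^lM_{k_i}$, and a continuous affine map $\Lambda\colon T(A)\to T(F)$, such that
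\[
|\Lambda(\tau)(g(a))-\tau(g(x))|<\eta,\qquad|\Lambda(\tau)(g(b))-\tau(g(y))|<\eta
\]
for all $g\in G$ and $\tau\in T(A)$.
\end{lemma}

\begin{proof}
The metrisable Choquet simplex $T(A)$ is an inverse limit of finite-dimensional simplices under affine surjections \cite[Theorem 5.2 and its corollary]{LL}. Choose a stage through which the finitely many functions $\tau\mapsto\tau(g(x))$ and $\tau\mapsto\tau(g(y))$ factor affinely, up to an error less than $\eta/4$. Let $f_1,\dots,f_l\in\aff(T(A))$ be the barycentric coordinates at that stage, and let $\tau_1,\dots,\tau_l\in T(A)$ lie over the vertices. Then $\tau$ and $\sum_if_i(\tau)\tau_i$ have the same image at that stage, so they agree within $\eta/2$ on each $g(x)$ and $g(y)$.

Choose $(a_i,b_i)\in\mathcal S$, in $M_{k_i}$ say, whose spectral measures agree with $(\mu_{\tau_i,x},\mu_{\tau_i,y})$ within $\eta/2$ on $G$. Put $(a,b)=\bigoplus_i(a_i,b_i)$ and $\Lambda(\tau)=\sum_if_i(\tau)\tr_{k_i}$.
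\end{proof}

\begin{proposition}\label{glue}
Let $A\in\mathcal C_0$, let $x,y$ be normal tuples in $A$ with connected spectra $X,Y$, let $\mathcal S$ approximate $(x,y)$, and let $\varepsilon>0$. Then there are a nonzero projection $e\in A$ and normal tuples $x_1,y_1$ in $(1-e)A(1-e)$ with the following properties.
\begin{enumerate}
\item The pair $(x_1,y_1)$ is the image of a finite direct sum of members of $\mathcal S$ under a unital $^*$-homomorphism into $(1-e)A(1-e)$.
\item If $x_0$ is a normal tuple in $eAe$ with spectrum $X$ and $\langle x_0\rangle=\langle x\rangle$, then $d_L(x,x_0+x_1)<\varepsilon$. The corresponding statement holds for $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $G$ and $\eta\in(0,1)$ such that Proposition~\ref{uniqueness}(ii) holds for both $x$ and $y$ with tolerance $3\eta$. Take $F$, $(a,b)$ and $\Lambda(\tau)=\sum_{i=1}^lf_i(\tau)\tr_{k_i}$ from Lemma~\ref{simplex}. Put $c=\eta/4$. By density, there are $h_i\in K_0(A)$ with
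\[
\big|k_i\tau_*(h_i)-(1-2c)f_i(\tau)-c/l\big|<c/l\qquad(\tau\in T(A)).
\]
The elements $h_i$ and $[1]-\sum_ik_ih_i$ are strictly positive on traces, so they are positive and nonzero. Since $A$ has cancellation of projections, there is a $^*$-homomorphism $\theta\colon F\to A$ that sends a minimal projection of $M_{k_i}$ to a projection of class $h_i$. The projection $e=1-\theta(1)$ is nonzero, and
\[
\|\tau\circ\theta-\Lambda(\tau)\|=\sum_i|k_i\tau_*(h_i)-f_i(\tau)|<4c=\eta.
\]
In particular, $\tau(e)<\eta$. Put $x_1=\theta(a)$ and $y_1=\theta(b)$.

Let $x_0$ be as in (ii). Then $x_0+x_1$ has spectrum $X$ and reduced class $\langle x\rangle$, so $[x_0+x_1]_X=[x]_X$. For $g\in G$ and $\tau\in T(A)$,
\[
|\tau(g(x_0+x_1))-\tau(g(x))|\le\tau(e)+\|\tau\circ\theta-\Lambda(\tau)\|+\eta<3\eta.
\]
Hence $d_L(x,x_0+x_1)<\varepsilon$. The argument for $y$ is identical.
\end{proof}

We will also need the following known consequence.

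\begin{corollary}\label{finite}
Let $A\in\mathcal C_0$, and let $x$ be a normal tuple in $A$ with connected spectrum $X$ and $\langle x\rangle=0$. Then $x$ is a norm limit of normal tuples with finite spectra contained in $X$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{glue} with $y=x$ and with $\mathcal S$ the set of all matrix pairs over $(X,X)$. By repeatedly splitting projections, we find in $eAe$ a unital copy of the continuous functions on the Cantor set. A continuous surjection from the Cantor set onto $X$ gives a normal tuple $x_0$ with spectrum $X$ that is a limit of tuples with finite spectra in $X$. A pointwise convergent sequence of $^*$-homomorphisms eventually agrees with its limit on any given element of $K$-theory with coefficients, so $\langle x_0\rangle=0$. Thus $x$ is within $\varepsilon$ of a conjugate of $x_0+x_1$, which is a limit of the required kind.
\end{proof}

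We can now prove the three formulae. The first places no restriction on the two tuples, and it requires neither separability nor nuclearity.

\begin{theorem}\label{main1}
Let $A$ be a unital purely infinite simple $\cs$-algebra. Then, for all normal tuples $x,y$ in $A$,
\[
d_U(x,y)=d_L(x,y)=\rho(x,y).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{lower}, $\rho\le d_U\le d_L$. Let $r>\rho(x,y)$, and form $W=W_r$, $\widetilde X$ and $\widetilde Y$ from the spectra $X,Y$.

Choose a projection $p\ne0,1$ with $[p]=0$ in $K_0(A)$. Nonzero projections over $A$ with the same $K_0$-class are equivalent. So there is an isometry $v\in A$ with $vv^*=1-p$, and $pAp$ contains a unital copy of the Cuntz algebra $\mathcal O_2$. Since $\widetilde X$ is a continuous image of the Cantor set, there is a unital embedding $\theta\colon C(\widetilde X)\to\mathcal O_2\subseteq pAp$. Then
\[
f\mapsto vf(x,x)v^*+\theta(f)
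\]
is a unital $^*$-monomorphism $C(\widetilde X)\to A$. Because $\mathcal O_2$ is $KK$-contractible, it has the same class as $f\mapsto f(x,x)$. Let $(z,x')$ be the image of the coordinate functions. Then $z$ has spectrum $W$, $x'$ has spectrum $X$, and
\[
[z]_W=[x]_W,\qquad[x']_X=[x]_X.
\]

Construct $(z',y')$ from $y$ and $\widetilde Y$ in the same way. Since $[x]_W=[y]_W$, Proposition~\ref{uniqueness}(i) gives
\[
d_L(x,x')=d_L(y,y')=d_L(z,z')=0.
\]
By Proposition~\ref{key}, $d_L(x,y)=d_L(x',y')\le r$.
\end{proof}

The Calkin algebra is purely infinite and simple, and its $K_0$-group is zero. So Remark~\ref{planar} gives a metric form of the Brown--Douglas--Fillmore theorem.

\begin{corollary}\label{calkin}
Equality holds in \eqref{davidson} for all normal elements $x,y$ of the Calkin algebra.
\end{corollary}

In the finite case traces contribute as well, but the two costs do not interact.

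\begin{theorem}\label{main2}
Let $A$ be an infinite-dimensional simple separable unital $\cs$-algebra of tracial rank zero, and let $x,y$ be normal tuples in $A$ with connected spectra. Then
\[
d_U(x,y)=\max\{\rho(x,y),\Delta(x,y)\},\qquad d_L(x,y)=\max\{\rho(x,y),\delta(x,y)\}.
\]
\end{theorem}

\begin{proof}
Write $X,Y$ for the spectra. We begin with the upper bounds. Let $r>\max\{\rho(x,y),\Delta(x,y)\}$ and $\varepsilon>0$. The set $\mathcal S$ of matrix pairs over $(X,Y)$ with $\|a-b\|\le r$ approximates $(x,y)$. Take $e,x_1,y_1$ from Proposition~\ref{glue}. Then take $x_0,y_0$ in $eAe$ from Proposition~\ref{corner}, with $k=1$. We obtain
\[
d_U(x,y)\le2\varepsilon+\max\{\|x_0-y_0\|,\|x_1-y_1\|\}\le2\varepsilon+r.
\]
If $r>\max\{\rho(x,y),\delta(x,y)\}$, then by Proposition~\ref{compare}(i) we may instead let $\mathcal S$ consist of the pairs with $L(a,b)\le r$. The same construction then gives $d_L(x,y)\le2\varepsilon+r$.

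The inequalities $\rho\le d_U\le d_L$ and $\delta\le d_L$ follow from Proposition~\ref{lower} and Lemma~\ref{basic}. It remains to prove that $\Delta\le d_U$. Let $r>d_U(x,y)$ and $\tau\in T(A)$. After conjugating $x$, we may assume that $\|x-y\|<r$. We must show that $(\mu_{\tau,x},\mu_{\tau,y})\in\T_r(X,Y)$.

First we cancel the $K$-theory. Let $e\in A$ be a nonzero projection. Since $r>\rho(x,y)$, we can take $x_0,y_0$ from Proposition~\ref{corner} with $k=-1$. Put $B=(1\oplus e)M_2(A)(1\oplus e)$, and let $\tau'$ be the tracial state of $B$ induced by $\tau$. The tuples $x\oplus x_0$ and $y\oplus y_0$ have spectra $X$ and $Y$, their reduced classes vanish, and their distance is less than $r$. By Corollary~\ref{finite}, they are approximated arbitrarily well by tuples
\[
x'=\sum_is_ip_i,\qquad y'=\sum_jt_jq_j,\qquad\|x'-y'\|<r,
\]
where $s_i\in X$, $t_j\in Y$, and $(p_i)$, $(q_j)$ are finite partitions of $1_B$ into projections.

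Take $F_l\subseteq B$ and $P_l$ as in \eqref{taf}. By the usual perturbation of approximate projections, there are partitions $(p_{i,l})_i$ and $(q_{j,l})_j$ of $P_l$ into projections of $F_l$ such that $\|p_{i,l}-P_lp_iP_l\|\to0$ and $\|q_{j,l}-P_lq_jP_l\|\to0$. Put $a_l=\sum_is_ip_{i,l}$ and $b_l=\sum_jt_jq_{j,l}$. Compression does not increase the Clifford norm, so $\|a_l-b_l\|<r$ for large $l$. The spectral measures of $(a_l,b_l)$ under $\tau'(P_l)^{-1}\tau'|_{F_l}$ form a convex combination of those of its matrix summands, so they lie in $\T_r(X,Y)$. They converge to $(\mu_{\tau',x'},\mu_{\tau',y'})$.

Since $\T_r(X,Y)$ is closed, it contains this limit. Letting $x'$ and $y'$ converge, we see that it contains $(\mu_{\tau',x\oplus x_0},\mu_{\tau',y\oplus y_0})$. These two measures are within $2\tau(e)$ in norm of $\mu_{\tau,x}$ and $\mu_{\tau,y}$. As $\tau(e)$ can be made arbitrarily small, the proof is complete.
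\end{proof}

In particular $d_U\le\max\{\rho,\delta\}$ in this setting, and $d_U=\rho$ whenever $\rho\ge\delta$. Our last theorem applies to projectionless algebras such as $\Z$, and in particular to any two convex spectra.

\begin{theorem}\label{main3}
Let $A$ be a simple separable unital nuclear $\Z$-stable $\cs$-algebra with $T(A)\neq\emptyset$, and let $x,y$ be normal tuples in $A$ whose spectra are jointly star-shaped. Then
\[
d_U(x,y)=\Delta(x,y).
\]
\end{theorem}

\begin{proof}
Let $\tau\in T(A)$. Since $A$ is nuclear, $\pi_\tau(A)''$ is hyperfinite by Connes' theorem, so it has a trace-preserving embedding into $\mathcal R$. The resulting map $A\to\mathcal R$ is injective, because $A$ is simple, and therefore it preserves spectra. Proposition~\ref{star} gives $\Delta(\mu_{\tau,x},\mu_{\tau,y})\le\|uxu^*-y\|$ for every unitary $u$. Hence $\Delta\le d_U$.

Conversely, let $r>\Delta(x,y)$ and $\varepsilon>0$. Let $s_0,t_0$ be the centres of the spectra $X,Y$. By Proposition~\ref{compare}(ii), $|s_0-t_0|<r$. Choose $G$ and $\eta\in(0,1)$ such that Proposition~\ref{uniqueness}(iii) holds for both $x$ and $y$ with tolerance $2\eta$. Apply Lemma~\ref{simplex} to the matrix pairs over $(X,Y)$ at distance at most $r$, obtaining $F$, $(a,b)$ and $\Lambda$. In the unitised cone
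\[
D=\{f\in C([0,1],F)\mid f(0)\in\cc1\},
\]
consider the normal tuples $\hat a(c)=(1-c)s_0+ca$ and $\hat b(c)=(1-c)t_0+cb$. Their spectra lie in $X$ and $Y$, and $\|\hat a-\hat b\|\le r$.

Fix a faithful tracial state $\tau_0$ of $D$. By Proposition~\ref{existence}(ii), there is a unital $^*$-homomorphism $\theta\colon D\to A$ with
\[
\tau(\theta(f))=(1-\eta)\Lambda(\tau)(f(1))+\eta\tau_0(f)\qquad(f\in D,\ \tau\in T(A)).
\]
Then $|\tau(g(\theta(\hat a)))-\tau(g(x))|<2\eta$ for all $g\in G$ and $\tau\in T(A)$. So $d_U(x,\theta(\hat a))<\varepsilon$, and likewise $d_U(y,\theta(\hat b))<\varepsilon$. It follows that $d_U(x,y)\le r+2\varepsilon$.
\end{proof}

\begin{remark}\label{correction}
Take the measures on a disc from Proposition~\ref{compare}(iv), and use Proposition~\ref{existence}(i) to realise them by normal elements $x,y$ of the CAR algebra. By Theorem~\ref{main3},
\[
d_U(x,y)=\Delta(x,y)<\delta(x,y).
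\]
So the equality $d_U(x,y)=\delta(x,y)$ in \cite[Theorem 4.10 and Corollary 4.12]{JSV} does not hold as stated. The difficulty lies in \cite[Lemma 3.3(ii)]{JSV}. Commuting normal elements satisfy $\delta(x,y)\le\|x-y\|$, but this does not give $\delta(x,y)\le d_U(x,y)$, because conjugation destroys commutativity. The example does not affect \cite[Theorem 4.11]{JSV}, which concerns real-valued Lipschitz functions of $x$ and $y$.
\end{remark}

\begin{remark}
Neither connectedness nor real rank zero can simply be dropped from Theorem~\ref{main2}.
\begin{enumerate}
\item Let $p,q$ be inequivalent projections in a simple unital AF algebra that agree on all traces. Put $x=2(1-p)$ and $y=q+3(1-q)$, with $n=1$. Then $W_1=[0,3]$ and $\rho=\Delta=\delta=1$. However, $p(y-x)(1-q)=3p(1-q)$, and the same holds with $q$ replaced by any conjugate. So $d_U(x,y)<3$ would make $p$ subequivalent to $q$, and hence equivalent to it. Therefore $d_U(x,y)\ge3$.
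\item Let $h\in\Z$ be self-adjoint, with Lebesgue measure on $[0,1]$ as its spectral measure, and put $u=e^{2\pi ih}$. Then $\rho(u,-u)=\Delta(u,-u)=0$. The de la Harpe--Skandalis determinants of $u$ and $-u$ differ by $\frac12$ in $\rr/\mathbb Z$, so $d_U(u,-u)>0$.
\end{enumerate}
A formula for arbitrary spectra in finite algebras would thus have to involve the order on $K_0$ and, beyond real rank zero, determinants. We do not know such a formula.
\end{remark}

\end{document}
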